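\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}
\DeclareMathSymbol{\Be}{\mathord}{mcy}{"42}

\newcommand{\A}{\mathbf A}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\Ga}{\mathbf G_{\mathrm a}}
\newcommand{\QZ}{\mathbf Q/\mathbf Z}
\newcommand{\HH}{\mathrm H}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Fr}{Fr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

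\title[Brauer-Manin obstructions without global duality]{Brauer-Manin obstructions for commutative affine algebraic groups without Poitou-Tate duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\DJ onlagi\'c proved that the Brauer-Manin obstruction accounts for all failures of the Hasse principle, and of weak and strong approximation at finite places, on homogeneous spaces of commutative affine group schemes of finite type over a global field. His proof depends on Rosengarten's duality theory and on Conrad's finiteness theorems. We obtain the three statements from one short argument which uses neither. The space is written as a fibre of a homomorphism between Weil restrictions of multiplicative and Witt groups. The obstruction is then a character of an adelic class group, which class field theory turns into an explicit Brauer class.
\end{abstract}

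\maketitle
\tableofcontents

\section{Introduction and notation}

Algebraic groups are group schemes of finite type over a field; they need not be smooth or connected. Let $k$ be a global field, with set of places $\Omega$, set of finite places $\Omega_f$ and adele ring $\A$. For $S\subseteq\Omega$, let $\A_S$ be the restricted product of the $k_v$ with $v\in S$, and put $\A_f=\A_{\Omega_f}$. Let $X$ be a homogeneous space of a commutative affine algebraic group $G$ over $k$, and suppose that $X$ has a point over every $k_v$. The \emph{Hasse principle} asks whether $X(k)$ is nonempty. \emph{Strong} and \emph{weak approximation} concern the closure of $X(k)$ in $X(\A_S)$ and in $\prod_{v\in\Omega_f}X(k_v)$, respectively.

For tori over number fields, the Brauer-Manin pairing answers these questions; see Sansuc \cite{San81} and Harari \cite{Har08}. The general case is due to \DJ onlagi\'c (\cite{Don24}, Theorems 3.3 and 4.5), whose proof is the only one known to us. He shows that one needs only the group $\Be_S(X)$ of Brauer classes which are constant at every place outside $S$. His method is to map the flat cohomology of the dual sheaf $\widehat G$ to $\Be_S(X)$ and to compare pairings. The conclusion then comes from Rosengarten's local duality, Poitou-Tate sequence and duality of Tate-Shafarevich groups for arbitrary $G$ \cite{Ros23}. The finiteness of class numbers of algebraic groups, due in positive characteristic to Conrad \cite{Con12}, serves to remove the profinite completions which occur there.

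Our proof of this result (Theorem \ref{main}) runs as follows. We write $X=\varphi^{-1}(b)$ for a homomorphism $\varphi:P\to P'$ between products of Weil restrictions of $\Gm$ and of Witt groups. If an adelic point $x$ of $X$ cannot be approximated along $S$, some character of $P(\A)/P(k)$ is nonzero at $x$ and kills $G(k_v)$ for all $v\notin S$. This character is the evaluation of a Brauer class on $P$ (Section 2). Over $k_v$, for $v\notin S$, that class is a pullback from $P'$ (Section 3), so it is constant on the fibre $X$. It is therefore the required obstruction (Section 4). The Hasse principle is the case $S=\varnothing$, and the hypothesis $S\neq\Omega$ of \cite{Don24} is not needed.

The argument involves no Tate-Shafarevich group, no Poitou-Tate sequence and no nonrepresentable dual sheaf. Its arithmetic inputs, stated as (F1)--(F6) below, are class field theory, residues of differential forms, \emph{local} duality for tori and finite group schemes with the accompanying topologies, and Chevalley's theorem on units. Theorem 3.3 of \cite{Don24} also contains a formula relating two pairings. We do not use it, but we prove it in Section 5, so that both theorems are covered in full. The separate study of $\Sh^2_S(\widehat G)$ in \cite{Don24} is not considered here.

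Several of our ingredients are borrowed. Resolutions by quasi-trivial groups are classical for tori, as in \cite{San81}. Harari and Voloch \cite{HV13} used Artin-Schreier covers to treat the obstruction given by the whole Brauer group on affine varieties in characteristic $p$. Primitive Brauer classes, and their computation on $\Ga$ by differential forms after Kato, appear in \cite{Ros23}, Chapter 2. Our Proposition \ref{inj} is a direct substitute for the small part of Rosengarten's local duality that we need. The computation in Lemma \ref{line} is an elementary instance of the relation between evaluation maps and Kato's refined Swan conductor; see \cite{Kat89}, \cite{BN23} and \cite{KM26}.

We use the following notation.
\begin{itemize}
\item Cohomology is flat cohomology, $\Br(Y)=\HH^2(Y,\Gm)$, and $\alpha(y)$ is the pullback of a class $\alpha$ by a point $y$.
\item Local fields are non-Archimedean, and $K^s$ is a separable closure of a field $K$.
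\item A \emph{character} of a topological group is a continuous homomorphism to $\mathbf R/\mathbf Z$.
\item In characteristic $p>0$, $W_n$ is the group of Witt vectors of length $n$, with Frobenius $F$, Verschiebung $V$ and Teichm\"uller representatives $\underline a$. In characteristic $0$, everything involving $W_n$ is to be omitted.
\end{itemize}

\section{The Brauer-Manin obstruction and symbols}

\begin{defn}
For a $k$-scheme $X$ of finite type and $S\subseteq\Omega$, put
$$\Be_S(X)=\ker\Big(\Br(X)/\mathrm{im}\Br(k)\longrightarrow\prod_{v\notin S}\Br(X_{k_v})/\mathrm{im}\Br(k_v)\Big).$$
Let $\Be(X)=\Be_\varnothing(X)$, and let $\Be_f(X)$ be the union of the $\Be_S(X)$ over finite $S\subseteq\Omega_f$.
\end{defn}

The Brauer-Manin pairing $\langle x,\alpha\rangle_{BM}=\sum_v\inv_v\alpha(x_v)$ on $X(\A)\times\Br(X)$ is locally constant in $x$, as is each of its terms, and it vanishes for $x\in X(k)$ (\cite{Poo17}, \S 8.2). On $\Be_S(X)$ it depends only on the image $x_S$ of $x$ in $X(\A_S)$. If $X(\A)\neq\varnothing$, it therefore pairs $X(\A_S)$ with $\Be_S(X)$, and $\prod_{v\in\Omega_f}X(k_v)$ with $\Be_f(X)$. For $S=\varnothing$ it gives a single map $\Be(X)\to\QZ$.

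\begin{defn}
A \emph{basic group} over a field $K$ is a finite product of Weil restrictions $\mathrm R_{L/K}H$, where $L/K$ is a finite, possibly inseparable, field extension and $H$ is $\Gm$ or some $W_n$.
\end{defn}

A basic group $P$ is smooth, connected and affine. It has $\HH^1(K,P)=0$, since $\HH^1(L,H)=0$. A basic group over $k$ remains basic over $k_v$, since $L\otimes_kk_v=\prod_{w|v}L_w$.

\begin{lem}\label{fibre}
Let $X$ be a torsor under a commutative affine algebraic group $G$ over $k$. If $\mathrm{char}\,k=0$, suppose that $G$ is of multiplicative type. Then there are a homomorphism of basic groups $\varphi:P\to P'$ with kernel $G$ and a point $b\in(P/G)(k)\subseteq P'(k)$ such that $X\simeq\varphi^{-1}(b)$.
\end{lem}

\begin{proof}
Over $\overline k$, the group $G$ is the product of a diagonalizable group and a unipotent group, and the latter embeds in a power of some $W_n$ (\cite{DG70}, IV, \S 3, 1.1 and V, \S 1, 2.5). So $G_L$ embeds in a product of copies of $\Gm$ and $W_n$ for some finite $L/k$. Hence $G\subseteq\mathrm R_{L/k}(G_L)$ embeds in a basic group $P$. For the same reason $P/G$ embeds in a basic group $P'$. Finally, $(P/G)(k)\to\HH^1(k,G)$ is onto because $\HH^1(k,P)=0$.
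\end{proof}

For a scheme $Y$, a class $\theta\in\HH^1(Y,\QZ)$ and a unit $u$ on $Y$, let $(\theta,u)\in\Br(Y)$ be the cyclic class, that is, the cup product of $u$ with the boundary of $\theta$ in $\HH^2(Y,\mathbf Z)$. In characteristic $p$, a vector $g\in W_n(Y)$ defines the torsor $(F-1)y=g$ under $\mathbf Z/p^n\simeq p^{-n}\mathbf Z/\mathbf Z$. We write $[g,u)$ for the corresponding cyclic class. Both expressions are biadditive, and
$$[Fg,u)=[g,u)=[Vg,u),\qquad\text{where }V:W_n\to W_{n+1}.$$

For any finite field extension $L/K$ and any $K$-scheme $Y$, the norm induces a map $\cores_{L/K}:\Br(Y_L)\to\Br(Y)$. It commutes with base change, and its composite with restriction is multiplication by $[L:K]$ on $\Br(Y)$ (\cite{CTS21}, \S 3.8). For local fields it preserves invariants, because restriction is surjective and multiplies invariants by $[L:K]$.

\begin{defn}
A \emph{symbol} on a commutative algebraic $K$-group $P$ is an element of $\Br(P)$ which is a finite sum of classes
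$$\cores_{L/K}(\theta,f)\qquad\text{and}\qquad\cores_{L/K}[g,u).$$
Here $L/K$ is finite, $\theta\in\HH^1(L,\QZ)$, $u\in L^\times$, and $f:P_L\to\Gm$ and $g:P_L\to W_n$ are homomorphisms.
\end{defn}

Symbols form a torsion group. They are preserved by pullback along homomorphisms and by base change from $k$ to $k_v$. Every symbol $\alpha$ is \emph{primitive}, meaning that $y\mapsto\alpha(y)$ is a homomorphism $P(Y)\to\Br(Y)$ for every $K$-scheme $Y$. Evaluating a symbol on local or adelic points thus gives a character of finite order. For the converse we use two classical facts.

\begin{itemize}
\item[(F1)] If $L$ is local, every character of finite order of $L^\times$ is $u\mapsto\inv(\theta,u)$ for some $\theta\in\HH^1(L,\QZ)$. If $L$ is global, the same holds for $\A_L^\times/L^\times$ and $u\mapsto\sum_w\inv_w(\theta,u_w)$. See \cite{CF67}, Chapters VI and VII.
\item[(F2)] Let $L$ be local of characteristic $p$. For $\omega\in\Omega^1_L$, put $\res\omega=p^{-1}\mathrm{Tr}(\mathrm{Res}\,\omega)\in\QZ$, with the trace taken to $\mathbf F_p$. Then $\inv[a,u)=\res(a\,du/u)$, and every character of $L$ is $a\mapsto\res(a\omega)$ for some $\omega$. If $L$ is global of characteristic $p$, every character of $\A_L/L$ is $a\mapsto\sum_w\res_w(a_w\omega)$ for some $\omega\in\Omega^1_L$. See \cite{Ser79}, XIV, \S 5 and \cite{Wei74}, II, \S 5 and IV, \S 2.
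\end{itemize}

\begin{prop}\label{exist}
\textup{(a)} Let $P$ be basic over a local field $K$. Every character of finite order of $P(K)$ is $x\mapsto\inv\alpha(x)$ for some symbol $\alpha$.

\textup{(b)} Let $P$ be basic over $k$. Every character of finite order of $P(\A_f)$ which kills $P(k)$ is $x\mapsto\sum_{v\in\Omega_f}\inv_v\alpha(x_v)$ for some symbol $\alpha$ that vanishes over every Archimedean $k_v$.
\end{prop}

\begin{proof}
We may suppose that $P=\mathrm R_{L/K}H$, with $K=k$ in case (b). It suffices to treat $H$ over $L$, since we can then pull the symbol back by the canonical map $P_L\to H$ and corestrict. For $H=\Gm$ we apply (F1). In case (b) we first pull the character back to $\A_L^\times$; it is trivial on the Archimedean factors, so $\theta$ vanishes at those places.

For $H=W_n$ we prove (a) and (b) together by induction on $n$, starting from $W_0=0$. Let $\chi$ be the character. Put $q=p^{n-1}$ and choose $t\in L\setminus L^p$. By (F2), the character $\chi\circ V^{n-1}$ corresponds to a form $\omega\in\Omega^1_L=L\,dt$. Choose distinct $c_1,\dots,c_q\in L^{pq}$. Since $t$ has degree $q=[L:L^q]$ over $L^q$, the elements $1/(t-c_i)$ form a basis of $L$ over $L^q$, as one sees by clearing denominators. Thus
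$$\omega=\sum_i a_i^q\,\frac{d(t-c_i)}{t-c_i}\qquad\text{with }a_i\in L.$$
Consider the symbol $\alpha(y)=\sum_i[\underline{a_i}\,y,\;t-c_i)$ on $W_n$. We have $\underline a\,V^{n-1}z=V^{n-1}(a^qz)$, so by (F2) the character defined by $\alpha$ agrees with $\chi$ on the image of $V^{n-1}$. The difference of the two characters comes from $W_{n-1}$, and in case (b) it kills the rational points by reciprocity. The induction hypothesis applies to it.
\end{proof}

The restriction to finite order is harmless:

\begin{lem}\label{finite}
Let $P$ be basic. Let $\chi$ be a character of $P(K)$ with $K$ local, or a character of $P(\A_f)$ which kills $P(k)$. There is a character $\chi'$ of finite order which agrees with $\chi$ wherever $\chi$ takes a torsion value. Given a point $x$ with $\chi(x)\neq0$, we can also arrange that $\chi'(x)\neq0$.
\end{lem}

\begin{proof}
The group is locally compact and totally disconnected, so $\chi$ has open kernel. Its image is finitely generated. Indeed, $W_n$ has finite exponent, and the quotient of $L^\times$ (for $L$ local) or of the idele class group (for $L$ global) by an open subgroup is finitely generated. Write the image as the sum of a finite group and a free group. Compose $\chi$ with a homomorphism to $\QZ$ which is the identity on the first summand, choosing it on the second so that $\chi(x)$ has nonzero image.
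\end{proof}

\section{Symbols over a local field}

Let $K$ be a local field. We show that a symbol on a basic group is determined by its values at $K$-points. Here are the standard facts we use.

\begin{itemize}
\item[(F3)] Suppose that $\mathrm{char}\,K=p$. For $R=K$ and $R=K[z]$ there is a surjection $\Omega^1_R\to\Br(R)[p]$ from absolute differentials, functorial in $R$. It kills exact forms and the forms $(f^pg^{p-1}-f)\,dg$. For $R=K$, the image of $\omega$ has invariant $\res\omega$, up to a fixed sign. This follows from the exact sequence of \'etale sheaves $0\to\Gm/p\to\Omega^1\to\Omega^1/d\mathcal O\to0$ and from (F2); see \cite{Ill79}, Chapter 0, \S 2 and \cite{GS06}, \S 9.2.
\item[(F4)] Let $T$ be a $K$-torus. A class in $\Br(T)$ which vanishes over $K^s$ and at every point of $T(K)$ is zero. Indeed, the classes vanishing over $K^s$ form the group $\Br(K)\oplus\HH^2(K,\widehat T)$, and evaluation on the second summand is the Tate-Nakayama pairing (\cite{Mil06}, I, Corollary 2.3).
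\item[(F5)] For an exact sequence $0\to I\to P\to Q\to0$ of commutative algebraic $K$-groups with $P$ smooth, the map $Q(K)\to\HH^1(K,I)$ is continuous and open, and its target is Hausdorff (\cite{Ces15}, \S 1.4). If $I$ is finite with Cartier dual $\widehat I$, every character of $\HH^1(K,I)$ is $\inv(-\smile c)$ for some $c\in\HH^1(K,\widehat I)$ (\cite{Sha64}; \cite{Mil06}, III, Theorem 6.10).
\end{itemize}

\begin{lem}\label{line}
Suppose that $\mathrm{char}\,K=p$. A class $\beta\in\Br(K[z])$ of $p$-power order which vanishes at every $x\in K$ is zero.
\end{lem}

\begin{proof}
Otherwise, after passing to a multiple, $\beta$ has order $p$. Let $t$ be a uniformizer of $K$. By (F3), we can represent $\beta$ by a form
$$\omega=\sum_{i=0}^nz^i\Big(a_i\,dt+b_i\frac{dz}z\Big),\qquad a_i,b_i\in K,\quad b_0=0,$$
with $n$ minimal. Since $\beta$ is not constant, $n\geq1$.

We claim that $\eta=na_n\,dt-db_n$ is nonzero. Suppose that $\eta=0$. If $p\nmid n$, the top term of $\omega$ is the exact form $d(z^nb_n/n)$. If $n=pm$, then $db_n=0$, so $b_n=b^p$ for some $b\in K$. We can also write $a_n\,dt=de+a^pt^{p-1}dt$ with $a,e\in K$. The top term is then
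$$d(z^ne)+(az^m)^p\,t^{p-1}dt+(bz^{m-1})^p\,z^{p-1}dz,$$
which has the same class as $z^m(a\,dt+b\,dz/z)$. Both cases contradict the minimality of $n$.

Choose $c\in K$ with $\res(c\eta)\neq0$. For $N\geq1$, put $x=t^{-pN}$ and $h=cx^{-n}$, so that $dx=0$ and $dh=x^{-n}dc$. For large $N$ we have
$$\omega\big(x(1+h)\big)-\omega(x)=\sum_{i=1}^nx^i\Big(\big((1+h)^i-1\big)a_i\,dt+(1+h)^{i-1}b_i\,dh\Big).$$
As $N\to\infty$, the terms with $i<n$ tend to $0$, and the last term tends to
$$nca_n\,dt+b_n\,dc=c\eta+d(b_nc).$$
So for large $N$ the difference has nonzero image under $\res$. Then $\beta(x(1+h))\neq\beta(x)$, a contradiction.
\end{proof}

\begin{prop}\label{inj}
A symbol $\alpha$ on a basic $K$-group $P$ which vanishes at every point of $P(K)$ is zero.
\end{prop}

\begin{proof}
Any symbol on a torus vanishes over $K^s$. Indeed, a torus has no nonzero homomorphism to $W_n$, and $\theta$ vanishes over $L\otimes_KK^s$, which is a product of separably closed fields. In characteristic $0$ the proposition therefore follows from (F4).

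Suppose that $\mathrm{char}\,K=p$. Over the perfect closure of $K$, the group $P$ is the product of a torus and a split unipotent group. The same then holds over $K^{1/q}$ for some power $q$ of $p$. Equivalently, the Frobenius twist $P^{(q)}$ is $T\times U$ over $K$, with $T$ a torus and $U$ split unipotent. Consider the relative Frobenius isogeny
$$0\longrightarrow I\longrightarrow P\xrightarrow{\ \Fr\ }P^{(q)}=T\times U\longrightarrow0.$$

\emph{Step 1: Descent to $T\times U$.} The group $\HH^1(L,\QZ)$ is $p$-divisible, because $\HH^2(L,\mathbf Z/p)=0$ in characteristic $p$. The identities
$$(q\theta,f)=(\theta,f^q)=\Fr^*(\theta,f^{(q)})\qquad\text{and}\qquad[g,u)=\Fr^*[g^{(q)},u),$$
the second of which comes from $[Fg,u)=[g,u)$, thus show that $\alpha=\Fr^*\alpha_1$ for a symbol $\alpha_1$ on $P^{(q)}$.

Let $\tau\in\HH^1(P^{(q)},I)$ be the class of the torsor $\Fr$. The map $y\mapsto\tau(y)$ is the connecting homomorphism. By (F5) and the vanishing of $\HH^1(K,P)$, it identifies $P^{(q)}(K)/\Fr P(K)$ with $\HH^1(K,I)$ as a topological group. The character $\inv\alpha_1(-)$ kills $\Fr P(K)$. By (F5) again, there is $c\in\HH^1(K,\widehat I)$ such that
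$$\beta=\alpha_1-\tau\smile c$$
vanishes at every $K$-point. The class $\beta$ is primitive, and $\Fr^*\beta=\alpha$ because $\Fr^*\tau=0$. By primitivity, it remains to show that $\beta|_T$ and $\beta|_U$ are zero.

\emph{Step 2: The torus.} Let $T_0$ be the maximal torus of $P$, so that $T=T_0^{(q)}$. The class $\tau|_T$ is induced from the torsor $T_0\to T$ under $I_0=I\cap T_0$. Hence $(\tau\smile c)|_T$ is a cup product with the image of $c$ in $\HH^1(K,\widehat{I_0})$. This image vanishes over $K^s$, since $\widehat{I_0}$ is \'etale. The symbol $\alpha_1|_T$ also vanishes over $K^s$, so $\beta|_T=0$ by (F4).

\emph{Step 3: The unipotent group.} Take a filtration $U=U_0\supset\dots\supset U_d=0$ with quotients $\Ga$, and scheme-theoretic sections $s_i$ of the maps $U_{i-1}\to\Ga$. Then $(z_i)\mapsto\sum_is_i(z_i)$ is an isomorphism from affine $d$-space to $U$. By primitivity, it pulls $\beta$ back to $\sum_i\mathrm{pr}_i^*s_i^*\beta$. A power of $p$ kills $U$, and hence $\beta|_U$. So each $s_i^*\beta$ is zero by Lemma \ref{line}.
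\end{proof}

\begin{cor}\label{descend}
Let $\varphi:P\to P'$ be a homomorphism of basic $K$-groups with kernel $G$. A symbol $\alpha$ on $P$ which vanishes at every point of $G(K)$ equals $\varphi^*\alpha'$ for a symbol $\alpha'$ on $P'$. In particular, for $b\in P'(K)$, its restriction to $\varphi^{-1}(b)$ is the constant class $\alpha'(b)$.
\end{cor}

\begin{proof}
The group $\varphi(P(K))$ is the kernel of $(P/G)(K)\to\HH^1(K,G)$, so it is closed in $P'(K)$ by (F5). The open mapping theorem identifies it with $P(K)/G(K)$. By Pontryagin duality, its character $\inv\alpha(-)$ extends to $P'(K)$, and by Lemma \ref{finite} we can take the extension to have finite order. Proposition \ref{exist}(a) represents the extension by a symbol $\alpha'$. Then $\alpha-\varphi^*\alpha'=0$ by Proposition \ref{inj}.
\end{proof}

\section{Obstructions to the Hasse principle and to approximation}

We need two preparations. The first is a standard argument which ensures that the pairings of Section 2 are defined.

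\begin{lem}\label{adelic}
If an affine $k$-scheme $X$ of finite type has a point over every $k_v$, then $X(\A)\neq\varnothing$.
\end{lem}

\begin{proof}
Partition $X_{\mathrm{red}}$ into finitely many regular integral locally closed subschemes $Z$, each either smooth or nowhere smooth. Since $k_v/k$ is separable, $Z_{k_v}$ is regular, hence smooth at its rational points. So only smooth strata have $k_v$-points. A smooth stratum $Z$ is geometrically integral over a finite separable extension $l/k$, and a $k_v$-point of $Z$ determines a place $w|v$ of $l$ with $l_w=k_v$. By the Lang-Weil estimates and Hensel's lemma, a fixed model of $Z$ has an $\mathcal O_w$-point for almost all $w$. Thus a fixed model of $X$ has an $\mathcal O_v$-point for almost all $v$.
\end{proof}

The second has content only for number fields, where it rests on Chevalley's theorem (\cite{Che51}, Th\'eor\`eme 1):
\begin{itemize}
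\item[(F6)] For a number field $L$ and $m\geq1$, there is a nonzero ideal $\mathfrak a$ of $\mathcal O_L$ such that every unit congruent to $1$ modulo $\mathfrak a$ is the $m$-th power of a unit.
\end{itemize}
In the rest of this section, group laws are written multiplicatively.

\begin{lem}\label{small}
Let $\varphi:P\to Q$ be a quotient of a basic $k$-group, and let $\mathcal V\subseteq P(\A_f)$ be an open subgroup. There is a neighbourhood $\mathcal V'$ of $1$ in $Q(\A_f)$ such that $Q(k)\cap\mathcal V'\subseteq\varphi(P(k)\cap\mathcal V)$.
\end{lem}

\begin{proof}
Over a function field $\A_f=\A$, and $Q(k)$ is discrete in $Q(\A)$ because $Q$ is affine.

Over a number field $P$ and $Q$ are tori, so there are a homomorphism $s:Q\to P$ and $N\geq1$ such that $\varphi s$ is the $N$-th power map. Choose a splitting $Q_L\simeq\Gm^d$ with $L/k$ finite, and put $\Lambda=(\mathcal O_L^\times)^d$ and $E=Q(k)\cap\Lambda$. The group $E$ lies in a compact subgroup of $Q(\A_f)$, so $E_1=E\cap s^{-1}(\mathcal V)$ has finite index in $E$. As $\Lambda$ is finitely generated, the subgroup of $N$-th powers $E_1^N=\varphi(s(E_1))$ has finite index in $E$, and it contains $E\cap\Lambda^m$ for some $m\geq1$. Take $\mathfrak a$ as in (F6), and let $\mathcal V'$ consist of the points whose coordinates are everywhere units and are congruent to $1$ modulo $\mathfrak a$.
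\end{proof}

\begin{thm}\label{main}
Let $X$ be a homogeneous space of a commutative affine algebraic group $G$ over a global field $k$, with $X(k_v)\neq\varnothing$ for all $v$. Then $X(\A)\neq\varnothing$, and the following hold.
\begin{itemize}
\item[\textup{(a)}] $X(k)\neq\varnothing$ if and only if the map $\Be(X)\to\QZ$ is zero.
\item[\textup{(b)}] For every $S\subseteq\Omega_f$, the closure of $X(k)$ in $X(\A_S)$ is the set of points orthogonal to $\Be_S(X)$.
\item[\textup{(c)}] The closure of $X(k)$ in $\prod_{v\in\Omega_f}X(k_v)$ is the set of points orthogonal to $\Be_f(X)$.
\end{itemize}
\end{thm}

\begin{proof}
Since $G$ is commutative, the stabilizer of a geometric point is the kernel of the action, which is defined over $k$. Dividing by this kernel, we may suppose that $X$ is a $G$-torsor. Lemma \ref{adelic} gives $X(\A)\neq\varnothing$. Statement (a) is (b) for $S=\varnothing$, and (c) follows from (b) for finite $S$ by the definition of the product topology. In (b), the closure is orthogonal to $\Be_S(X)$ by continuity. So let $x\in X(\A)$ be orthogonal to $\Be_S(X)$. We must approximate $x_S$.

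In characteristic $0$, we have $G=M\times\Ga^d$ with $M$ of multiplicative type, and $X$ is the product of an $M$-torsor and an affine space. As $k$ is dense in $\A_S$, we may then replace $X$ by its first factor. In all cases Lemma \ref{fibre} now gives $X=\varphi^{-1}(b)\subseteq P$. Put $Q=P/G$, and let $x_f\in P(\A_f)$ be the finite part of $x$.

Open subgroups $\mathcal U_S$ form a basis of neighbourhoods of $1$ in $G(\A_S)$. Fix one, and put $\mathcal U=\mathcal U_S\times G(\A_{\Omega_f\setminus S})$. It suffices to find a point of $X(k)$ in $x_f\,\mathcal U$.

\emph{Step 1: The point $x_f$ lies in the closure of $P(k)\,\mathcal U$ in $P(\A_f)$.} Otherwise, there is a character $\chi$ of $P(\A_f)$ which kills $P(k)\,\mathcal U$ but not $x_f$. By Lemma \ref{finite} we can take $\chi$ of finite order. Let $\alpha$ be the symbol given by Proposition \ref{exist}(b). For finite $v\notin S$ we have $G(k_v)\subseteq\mathcal U$, so $\alpha$ vanishes at every point of $G(k_v)$. By Corollary \ref{descend}, its restriction to $X_{k_v}$ is constant. For Archimedean $v$ that restriction is zero. Hence $\alpha|_X$ defines an element of $\Be_S(X)$. But $\langle x,\alpha|_X\rangle_{BM}=\chi(x_f)\neq0$, a contradiction.

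\emph{Step 2: The rational point.} Choose an open subgroup $\mathcal V\subseteq P(\A_f)$ with $\mathcal V\cap G(\A_f)\subseteq\mathcal U$, and take $\mathcal V'$ as in Lemma \ref{small}. By Step 1,
$$x_f=auy\qquad\text{with }a\in P(k),\quad u\in\mathcal U,\quad y\in\mathcal V\cap\varphi^{-1}(\mathcal V').$$
The element $\varphi(y)=b\,\varphi(a)^{-1}$ lies in $Q(k)\cap\mathcal V'$, so it equals $\varphi(a')$ for some $a'\in P(k)\cap\mathcal V$. Then $\varphi(aa')=b$, that is, $aa'\in X(k)$. Moreover $y/a'\in\mathcal V\cap G(\A_f)\subseteq\mathcal U$, so $aa'\in x_f\,\mathcal U$.
\end{proof}

For $X=G$, statements (b) and (c) are the two exact sequences of \cite{Don24}, Theorem 4.5.

\section{Comparison with the Poitou-Tate pairing}

We finish with the formula in Theorem 3.3 of \cite{Don24}. It uses only the definition of the Poitou-Tate pairing. The cochain computation is \DJ onlagi\'c's, performed in the opposite direction; this avoids any comparison of \v Cech and derived cohomology for his sheaf $X'$. All groups are now written additively.

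Let $X$ be a $G$-torsor with an adelic point $x$. Let $X'$ be the sheaf of morphisms $f:X\to\Gm$ such that $f(z+g)=f(z)+\tilde f(g)$ for a section $\tilde f$ of $\widehat G=\mathcal{H}om(G,\Gm)$. It is an extension of $\widehat G$ by $\Gm$. For $A\in\Sh^2(\widehat G)$, the class $\Phi_X(A)\in\Be(X)$ is defined by lifting $A$ to $\HH^2(k,X')$ and applying the natural map $\HH^2(k,X')\to\Br(X)$.

The Poitou-Tate pairing is defined with \v Cech cochains for $\overline k/k$ and $\overline{k_v}/k_v$ (\cite{Ros23}, \S 5.13, with the conventions of \cite{Don24}, \S 3). One takes cocycles $\xi$ and $a$ representing $[X]$ and $A$, a cochain $h$ with $dh=\xi\smile a$, and local cochains $\beta_v$ with $d\beta_v=\xi$. Then
$$\langle[X],A\rangle_{PT}=\sum_v\inv_v[\beta_v\smile a-h].$$

\begin{prop}
If $B\in\Br(X)$ represents $\Phi_X(A)$, then $\langle[X],A\rangle_{PT}=-\langle x,B\rangle_{BM}$.
\end{prop}

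\begin{proof}
Numerical subscripts denote pullbacks along the projections of the \v Cech nerve. Choose $y\in X(\overline k)$, and take $\xi=y_1-y_0$ and $\beta_v=y-x_v$. The formula $\gamma(z)=h+a(z-y_0)$ defines a $2$-cochain of $X'$ which lifts $a$. Since $da=0$,
$$(d\gamma)(z)=dh+a_{123}(z-y_1)-a_{123}(z-y_0)=dh-\xi\smile a=0.$$
Constant classes pair trivially with $x$, so we may take for $B$ the image of $[\gamma]$. Then $B(x_v)=[\gamma(x_v)]=[h-\beta_v\smile a]$, and summing the invariants gives the formula.
\end{proof}

\end{document}
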